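\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Cl}{Cl}

\title[Tolerance complexes and vertex covers]
      {Tolerance complexes of chordal graphs and vertex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $t$-tolerance complex $\mathcal{T}_t(K)$ of a simplicial complex $K$ is
obtained by enlarging the faces of $K$ by at most $t$ arbitrary elements.
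Kim and Lew conjectured that it is $(2t+1)$-collapsible whenever $K$ is
$1$-collapsible. Selvaraja recently proved this for $t\le3$, and for clique
complexes of subtree graphs of spiders. We give a short proof for all
chordal graphs and all $t$. The same proof shows that, for every flag
complex, tolerance $t$ raises the collapsibility number by at most $2t$. We
assign to each face a subset of at most $2t$ elements, using a greedy
reduction for vertex covers, and collapse the fibers of this assignment one
after another.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Helly's theorem, finitely many convex sets in $\mathbb{R}^d$ share a
point as soon as any $d+1$ or fewer of them do. Wegner \cite{Weg75} found a
stronger combinatorial property: the nerve of such a family is
\emph{$d$-collapsible}. This means that one can delete all its faces by
repeatedly choosing a face with at most $d$ elements that lies in only one
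maximal face, and deleting every face that contains it. The least $d$ for
which a complex $K$ is $d$-collapsible is its \emph{collapsibility number}
$C(K)$.

In tolerant Helly theorems, a common point may miss up to $t$ members of the
family. The nerve is then replaced by its \emph{$t$-tolerance complex},
defined for any complex $K$ on a finite set $W$ and any integer $t\ge0$ by
\[
\T_t(K)=\{\rho\cup A:\ \rho\in K,\ A\subseteq W,\ |A|\le t\}.
\]
Montejano and Oliveros \cite{MO11} proved a tolerant Helly theorem in which
$d+1$ is replaced by the \emph{Erd\H{o}s--Gallai number} $\eta(d+1,t+1)$.
Here $\eta(r,k)$ is the largest number of vertices covered by the edges of
an $r$-uniform hypergraph that is edge-minimal with transversal number $k$.
One has $\eta(2,k)=2k$ \cite{EG61}, and $k$ disjoint edges show that
$\eta(r,k)\ge rk$. Kim and Lew \cite[Conjecture~1.4]{KL23} proposed the
following strengthening.

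\begin{conjecture}[Kim--Lew \cite{KL23}]\label{conj:coll}
If $C(K)\le d$, then $C(\T_t(K))\le\eta(d+1,t+1)-1$ for all $t\ge0$.
\end{conjecture}

For $d=1$ the conjectured bound is $2t+1$, and the complexes in question are
the clique complexes $\Cl(H)$ of chordal graphs. Kim and Lew proved the
homological consequence that $\T_t(\Cl(H))$ is $(2t+1)$-Leray. Selvaraja
\cite[Theorem~1.3]{Sel26} proved that it is $(2t+1)$-collapsible when
$t\le3$, and when $H$ is the intersection graph of subtrees of a spider,
that is, of a tree with at most one branch vertex. That proof is an
induction on deletions and links. It enlarges the class of complexes by
adding chains of tolerance complexes of simplices, follows a potential
function through the induction, and needs a separate rule for choosing the
next vertex in each of the two cases. We give a direct proof that requires
neither restriction.

\begin{theorem}[Corollary~\ref{cor:chordal}]\label{main:chordal}
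For every chordal graph $H$ and every $t\ge0$, the complex $\T_t(\Cl(H))$ is
$(2t+1)$-collapsible. The case $d=1$ of Conjecture~\ref{conj:coll} holds.
\end{theorem}

We use only two properties of $\Cl(H)$: it is $1$-collapsible, and it is
\emph{flag}, meaning that it is nonvoid and its minimal nonfaces have at
most two elements. What we prove is therefore more general.

\begin{theorem}[Theorem~\ref{thm:flag}]\label{main:flag}
If $K$ is a flag complex and $t\ge0$, then $C(\T_t(K))\le C(K)+2t$. In
particular, Conjecture~\ref{conj:coll} holds for flag complexes for every
$d\ge1$.
\end{theorem}

The idea is as follows. A flag complex $K$ is the independence complex of a
graph, and $\T_t(K)$ consists of the vertex sets $\sigma$ that induce a
subgraph with a vertex cover of size at most $t$. We scan $\sigma$ in a
fixed order, and discard each vertex that would complete an independent set
violating Hall's condition in $\sigma$. The remaining set $b(\sigma)$ has
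the same vertex cover number as $\sigma$ and has at most $2t$ elements. The
faces with a given value $B$ of $b$ are the sets $B\cup D$, where $D$ ranges
over a complex whose collapsibility number is at most $C(K)$. Collapsing
these fibers in lexicographic order gives the theorem.

Several ingredients have precedents. Collapsing along the values of an
increasing function is the method of Wegner \cite{Weg75}; a greedy form of
it appears in the minimal exclusion sequences of Matou\v{s}ek and Tancer
\cite{MT09} and Lew \cite{Lew19}. The reduction to $2t$ vertices is a
version of the Nemhauser--Trotter reduction \cite{NT75}, and the fact about
Hall's condition behind it is due to Levit and Mandrescu \cite{LM12,LM13}.
Our description of the fibers is analogous to Crapo's partition of the
subsets of a matroid into intervals \cite{Cra69}, and to Banerjee's
filtration of powers of edge ideals \cite{Ban15}. We prove the forms of
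these statements that we need.

The argument also gives the inequality of Theorem~\ref{main:flag} for Leray
numbers, which was obtained in \cite[Theorem~1.5]{Sel26} for $t\le3$ and for
special classes of graphs. As explained there, such inequalities follow from
regularity bounds for symbolic powers of edge ideals. That regularity has
recently been determined for co-chordal graphs \cite{AN26} and in general
\cite{DM26}, so we claim no priority for the Leray inequality. Hall's
condition and critical independent sets also play a central role in the
related homological work \cite{Dup26,CRS26}. Bounds on homology do not,
however, imply collapsibility.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:filt} contains two
lemmas on collapsibility, and Section~\ref{sec:covers} describes the fibers
of $b$. These are combined in Section~\ref{sec:flag} to prove both theorems.
Section~\ref{sec:leray}, which is not needed for them, treats Leray numbers.

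\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and collapsibility}

A \emph{complex} on a finite set $W$ is a family of subsets of $W$, called
\emph{faces}, that is closed under passing to subsets. We do not require
every singleton to be a face. The complex with no faces is \emph{void}. A
face $\beta$ is \emph{free} if exactly one maximal face $F$ contains it. The
\emph{collapse at $\beta$} then deletes the interval
\[
[\beta,F]=\{\rho:\beta\subseteq\rho\subseteq F\}.
\]
Thus $C(X)\le d$ if and only if collapses at faces with at most $d$ elements
reduce $X$ to the void complex. A full simplex has collapsibility number
$0$, since it can be collapsed at $\emptyset$.

\begin{lemma}[{\cite{Weg75}}]\label{lem:one}
The clique complex of a chordal graph is $1$-collapsible, and every nonvoid
$1$-collapsible complex is flag.
\end{lemma}

\begin{proof}
A nonempty chordal graph $H$ has a vertex $v$ whose neighbors form a clique
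\cite{Dir61}. Then $\{v\}$ is free in $\Cl(H)$, and the collapse at $\{v\}$
leaves $\Cl(H-v)$. Repeat this, and finish with the collapse at $\emptyset$.

Now suppose that a $1$-collapsible complex has a minimal nonface $\mu$ with
$|\mu|\ge3$, and consider the first collapse at a subset $\beta$ of $\mu$.
All proper subsets of $\mu$ are still present. Choose distinct
$u,v\in\mu\setminus\beta$. The unique maximal face containing $\beta$
contains both $\mu\setminus\{u\}$ and $\mu\setminus\{v\}$, and hence $\mu$,
a contradiction.
\end{proof}

\subsection{Tolerance and vertex covers}\label{sub:graph}

Let $K$ be a flag complex on $W$, and let $G$ be the graph on $W$ whose
edges are the minimal nonfaces of $K$; a nonface with one element is
regarded as a loop. The faces of $K$ are the independent sets of $G$. For
$\sigma\subseteq W$, the \emph{vertex cover number} $\tau(\sigma)$ is the
least number of elements whose removal from $\sigma$ leaves an independent
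set. Thus $\tau(\sigma)=|\sigma\setminus J|$ for every independent subset
$J\subseteq\sigma$ of maximum size, and
\begin{equation}\label{eq:T}
\T_t(K)=\{\sigma\subseteq W:\tau(\sigma)\le t\}.
\end{equation}
We write $N_\sigma(S)$ for the set of vertices of $\sigma$ that have a
neighbor in $S$.

\section{Filtrations and collapsibility}\label{sec:filt}

In this section, we show how to collapse a complex one fiber at a time. A
map $f$ from a complex to a linearly ordered set is \emph{increasing} if
$\sigma\subseteq\sigma'$ implies $f(\sigma)\le f(\sigma')$. For a set $B$
and a complex $\Lambda$ on a set disjoint from $B$, put
\[
B+\Lambda=\{B\cup D:D\in\Lambda\}.
\]

\begin{lemma}\label{lem:filt}
Let $f$ be an increasing map on a complex $X$. If each nonempty fiber of $f$
has the form $B+\Lambda$ with $|B|+C(\Lambda)\le d$, then $C(X)\le d$.
\end{lemma}

\begin{proof}
Let $B+\Lambda$ be the fiber of the largest value of $f$. Any face of $X$
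that contains a member of this fiber belongs to it. Hence, if $\beta$ is
free in $\Lambda$, then $B\cup\beta$ is free in $X$. The collapse at
$B\cup\beta$ replaces $\Lambda$ by its collapse at $\beta$ and leaves the
other fibers unchanged. In this way an optimal collapsing sequence of
$\Lambda$ removes the whole fiber, using faces with at most
$|B|+C(\Lambda)\le d$ elements. Continue with the next largest value.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $K$ be a complex on $W$, and let $(S_x)_{x\in U}$ be a finite family of
subsets of $W$. Put $S(D)=\bigcup_{x\in D}S_x$ and
$\Lambda=\{D\subseteq U:S(D)\in K\}$. Then $C(\Lambda)\le C(K)$.
\end{lemma}

\begin{proof}
An optimal collapsing sequence, read backwards, partitions $K$ into
intervals $[\beta_1,F_1],[\beta_2,F_2],\dots$ such that $|\beta_i|\le C(K)$
and the union of the first $i$ intervals is a complex for every $i$. Fix
linear orders on $U$ and $W$. For $D\in\Lambda$, let $i$ be the index with
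$S(D)\in[\beta_i,F_i]$, and for $v\in\beta_i$ let $m_v$ be the largest
$x\in D$ with $v\in S_x$. Put $f(D)=(i,(m_v)_{v\in\beta_i})$, and order
these values lexicographically.

Enlarging $D$ cannot decrease $i$, and if $i$ stays the same, it cannot
decrease any $m_v$. So $f$ is increasing. The fiber containing $D$ is the
interval $[M,M']$, where $M=\{m_v:v\in\beta_i\}$ and
\[
M'=\{x\in U:\ S_x\subseteq F_i,\text{ and }x\le m_v
\text{ for all }v\in\beta_i\cap S_x\}.
\]
This interval is $M+2^{M'\setminus M}$, and $|M|\le C(K)$, so
Lemma~\ref{lem:filt} applies.
\end{proof}

\section{Hall's condition and vertex covers}\label{sec:covers}

In this section, we define the map $b$ and determine its fibers. We use the
notation of Section~\ref{sub:graph}.

\begin{definition}
A set $S\subseteq\sigma$ is \emph{deficient in $\sigma$} if it is
independent and $|N_\sigma(S)|<|S|$. A \emph{circuit of $\sigma$} is an
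inclusion-minimal deficient set in $\sigma$.
\end{definition}

\begin{lemma}[{cf.\ \cite{LM12,LM13}}]\label{lem:circuit}
Let $\sigma\subseteq W$, and let $J$ be an independent subset of $\sigma$ of
maximum size.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every circuit of $\sigma$ is contained in $J$.
\item If $x$ lies in a circuit of $\sigma$, then
$\tau(\sigma\setminus\{x\})=\tau(\sigma)$.
\item If $\rho\subseteq\sigma$ and $\tau(\rho)=\tau(\sigma)$, then the
circuits of $\rho$ are exactly the circuits of $\sigma$ contained in $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a circuit $S$ is not contained in $J$. By minimality,
$S\cap J$ has at least $|S\cap J|$ neighbors in $\sigma$, and all of them
lie in $N_\sigma(S)\setminus J$. Therefore
\[
|N_\sigma(S)\cap J|\le|N_\sigma(S)|-|S\cap J|<|S\setminus J|.
\]
So the independent set $(J\setminus N_\sigma(S))\cup S$ is larger than $J$,
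a contradiction.

(2) By (1), the vertex $x$ lies in every maximum independent subset of
$\sigma$. Deleting it lowers both $|\sigma|$ and the independence number by
one.

(3) We have
$\tau(\rho)\le|\rho\setminus J|\le|\sigma\setminus J|=\tau(\sigma)$, so
equality holds throughout. Thus $J\cap\rho$ is a maximum independent subset
of $\rho$, and $\rho\setminus J=\sigma\setminus J$. By (1), both kinds of
circuits are subsets of $J\cap\rho$. Every subset $S$ of $J\cap\rho$ has all
its neighbors outside $J$, so $N_\rho(S)=N_\sigma(S)$.
\end{proof}

Fix a linear order on $W$. For distinct $A,B\subseteq W$, write $A\prec B$
if the least element of their symmetric difference lies in $B$. This is a
linear order on the subsets of $W$.

\begin{definition}
For $\sigma\subseteq W$, let $b(\sigma)$ be the $\prec$-largest subset of
$\sigma$ that contains no set deficient in $\sigma$.
\end{definition}

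If $S\subseteq\sigma\subseteq\sigma'$ and $S$ is deficient in $\sigma'$,
then $S$ is deficient in $\sigma$. So $b(\sigma)$ contains no set deficient
in $\sigma'$, and
\begin{equation}\label{eq:mono}
\sigma\subseteq\sigma'\quad\Longrightarrow\quad b(\sigma)\preceq b(\sigma').
\end{equation}

For $B\subseteq W$, let $U_B$ be the set of those $x\in W\setminus B$ for
which $B\cup\{x\}$ has a circuit with largest element $x$. Choose one such
circuit $S_x$ for each $x\in U_B$, and put
\[
\Lambda_B=\Bigl\{D\subseteq U_B:\ \bigcup_{x\in D}S_x\in K\Bigr\}.
\]

\begin{proposition}\label{prop:fiber}
Let $\sigma\subseteq W$ and $B=b(\sigma)$. Then
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|B|\le2\tau(\sigma)$ and $\tau(B)=\tau(\sigma)$;
\item $\{\sigma'\subseteq W:b(\sigma')=B\}=B+\Lambda_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $J$ be a maximum independent subset of $\sigma$. Since $B\cap J$ is
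not deficient in $\sigma$,
\[
|B\cap J|\le|N_\sigma(B\cap J)|\le|\sigma\setminus J|=\tau(\sigma).
\]
Also $|B\setminus J|\le\tau(\sigma)$, so $|B|\le2\tau(\sigma)$.

For $x\in\sigma\setminus B$, the set $\{v\in B:v<x\}\cup\{x\}$ is
$\prec$-larger than $B$, so it contains a circuit $R_x$ of $\sigma$. Since
$R_x\not\subseteq B$, the largest element of $R_x$ is $x$. Suppose that
$B\cup\{x\}\subseteq\rho\subseteq\sigma$ and $\tau(\rho)=\tau(\sigma)$. Then
$R_x$ is a circuit of $\rho$ by Lemma~\ref{lem:circuit}(3), and
$\tau(\rho\setminus\{x\})=\tau(\sigma)$ by Lemma~\ref{lem:circuit}(2).
Deleting the elements of $\sigma\setminus B$ one at a time, in any order, we
obtain
\begin{equation}\label{eq:sandwich}
\tau(\rho)=\tau(\sigma)\qquad\text{whenever }B\subseteq\rho\subseteq\sigma.
\end{equation}

(2) Let $x\in\sigma\setminus B$. By \eqref{eq:sandwich} and
Lemma~\ref{lem:circuit}(3), the circuits of $B\cup\{x\}$ are the circuits of
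$\sigma$ that it contains. The circuit $R_x$ therefore shows that
$x\in U_B$. Moreover, $S_x$ is a circuit of $\sigma$, so $S_x\subseteq J$ by
Lemma~\ref{lem:circuit}(1). Hence $\sigma\setminus B\in\Lambda_B$. This
applies to every $\sigma$ with $b(\sigma)=B$ and proves one inclusion.

Conversely, let $\sigma'=B\cup D$ with $D\in\Lambda_B$. By
\eqref{eq:sandwich} and Lemma~\ref{lem:circuit}(3), there is no circuit of
$B$. So $b(B)=B$, and $B\preceq b(\sigma')$ by \eqref{eq:mono}. Suppose that
$B\prec b(\sigma')$, and let $x$ be the least element in which these sets
differ. Then $x\in D$, and $b(\sigma')$ contains $x$ and all smaller
elements of $B$. Thus $S_x\subseteq b(\sigma')$. The independent set
$\bigcup_{y\in D}S_y$ contains both $S_x$ and $D$, so $S_x$ has no neighbor
in $D$. Being deficient in $B\cup\{x\}$, it is then deficient in $\sigma'$.
This contradicts the definition of $b(\sigma')$.
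\end{proof}

\section{Flag complexes and the case \texorpdfstring{$d=1$}{d=1}}
\label{sec:flag}

We can now prove the two theorems of the introduction.

\begin{theorem}\label{thm:flag}
Let $K$ be a flag complex on $W$ and let $t\ge0$. Then
\[
C(\T_t(K))\le C(K)+2t.
\]
If $C(K)\le d$ and $d\ge1$, then $C(\T_t(K))\le\eta(d+1,t+1)-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:mono}, the map $b$ is increasing. Let $\sigma\in\T_t(K)$ and
$B=b(\sigma)$. By Proposition~\ref{prop:fiber} and \eqref{eq:T}, we have
$|B|\le2t$, and the sets with value $B$ form the family $B+\Lambda_B$. All
of them have vertex cover number $\tau(B)\le t$, so this family is a fiber
of $b$ on $\T_t(K)$. Lemma~\ref{lem:pull} gives $C(\Lambda_B)\le C(K)$, and
Lemma~\ref{lem:filt} gives the first assertion. The second follows because
$d+2t\le(d+1)(t+1)-1\le\eta(d+1,t+1)-1$ for $d\ge1$.
\end{proof}

\begin{corollary}\label{cor:chordal}
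Let $K$ be the clique complex of a chordal graph or, more generally, any
$1$-collapsible complex on a finite set. Then $\T_t(K)$ is
$(2t+1)$-collapsible for every $t\ge0$.
\end{corollary}

\begin{proof}
If $K$ is void, so is $\T_t(K)$. Otherwise $K$ is flag and $C(K)\le1$ by
Lemma~\ref{lem:one}, and Theorem~\ref{thm:flag} applies.
\end{proof}

\begin{example}
The bound $2t+1$ is attained when $K$ consists of two disjoint simplices
with $t+1$ vertices each, since $\T_t(K)$ is then the boundary of a simplex
with $2t+2$ vertices \cite{KL23}. For $t=1$, let the two simplices be $12$
and $34$. The fibers of $b$ on $\T_1(K)$, in the order in which they are
removed, are
\[
\{13,123,134\},\quad\{14,124\},\quad\{23,234\},\quad\{24\},\quad K.
\]
For $B=13$ we have $S_2=12$ and $S_4=34$, so $\Lambda_B$ consists of two
isolated points. The first fiber is removed by collapsing at $123$ and then
at $13$.
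\end{example}

\section{Leray numbers}\label{sec:leray}

In this section, we apply the same filtration to homology. Fix a field
$\kk$. A complex $X$ is \emph{$d$-Leray} if all its induced subcomplexes
$X[V]$ satisfy $\Ht_i(X[V];\kk)=0$ for $i\ge d$. The least such $d\ge0$ is
denoted by $L_\kk(X)$. By \cite[Proposition~3.1]{KM06}, a complex $X$ is
$d$-Leray if and only if $\Ht_i(\lk(X,\rho);\kk)=0$ for all $\rho\in X$ and
$i\ge d$, where $\lk(X,\rho)$ is the link of $\rho$.

\begin{lemma}\label{lem:pullL}
In the setting of Lemma~\ref{lem:pull}, $L_\kk(\Lambda)\le L_\kk(K)$.
\end{lemma}

\begin{proof}
For $S\subseteq W$ and a new element $x$, let
\[
K'=K\cup\{\rho\cup\{x\}:\rho\subseteq W,\ \rho\cup S\in K\}.
\]
For $\rho\in K$ put
$\Sigma=\{\xi\subseteq W\setminus\rho:\xi\cup\rho\cup S\in K\}$. Then
$\lk(K',\rho\cup\{x\})=\Sigma$, and $\lk(K',\rho)$ is the union of
$\lk(K,\rho)$ and the cone over $\Sigma$ with apex $x$. If
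$S\subseteq\rho$, then $\Sigma=\lk(K,\rho)$ and $\lk(K',\rho)$ is a cone.
Otherwise $\Sigma$ is void or a cone, and $\lk(K',\rho)$ has the homology of
$\lk(K,\rho)$. So every link of $K'$ is acyclic or has the homology of a
link of $K$, and $L_\kk(K')\le L_\kk(K)$.

Relabel $U$ to be disjoint from $W$, and perform this construction
successively for all $x\in U$, with $S=S_x$. The result is the complex of
all sets $\rho\cup D$ with $\rho\subseteq W$, $D\subseteq U$ and
$\rho\cup S(D)\in K$. Its induced subcomplex on $U$ is $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:leray}
If $K$ is a flag complex and $t\ge0$, then
$L_\kk(\T_t(K))\le L_\kk(K)+2t$.
\end{theorem}

\begin{proof}
Let $V\subseteq W$, and filter $\T_t(K)[V]$ by the values of $b$. As in the
proof of Theorem~\ref{thm:flag}, each nonempty fiber is
$B+\Lambda_B[V\cap U_B]$ for some $B\subseteq V$ with $|B|\le2t$. The
corresponding quotient of augmented chain complexes is the augmented chain
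complex of $\Lambda_B[V\cap U_B]$, shifted up by $|B|$. By
Lemma~\ref{lem:pullL}, it has no homology in degrees at least
$L_\kk(K)+2t$. The long exact sequences of the filtration give the same
vanishing for $\T_t(K)[V]$.
\end{proof}

\end{document}
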